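\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}
\numberwithin{equation}{section}

\begin{document}

\title[BV solutions with logistic growth: a short proof]{A short proof of global existence and decay of BV solutions to a hyperbolic system with logistic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chen and Zeng on a $2\times2$ system of balance laws from chemotaxis. Small, localized BV data, whose mass need not vanish, generate a unique global admissible solution. Its total variation and its $L^1$ distance to a heat kernel decay at the rate $t^{-1/4}$. We embed the system in an autonomous $4\times4$ system in which both original wave families are damped. The ordinary Glimm scheme with operator splitting then contracts the total variation over a fixed time interval, up to an $L^1$ error. No scheme or interaction estimate for an inhomogeneous flux is needed.
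\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the balance laws
\begin{equation}\label{KS}
\begin{cases}
v_t+u_x=0,\\
u_t+(uv)_x=u(1-u),
\end{cases}
\end{equation}
with data
\begin{equation}\label{ID}
(v,u)(x,0)=(v_0,u_0)(x),\qquad (v_0,u_0)(\pm\infty)=(0,1).
\end{equation}
Here $u$ is the density of a cell population with logistic growth. Up to scaling, $v$ is the logarithmic derivative of the concentration of a chemical to which the cells respond. The system is a diffusionless variant of the Othmer--Stevens model \cite{OS}; see \cite{CZ} for its derivation.

Dafermos and Hsiao \cite{DH} constructed BV solutions of general balance laws by combining Glimm's scheme \cite{G} with operator splitting. Their solutions are global if the linearized damping, written in characteristic variables, is strictly diagonally dominant. This fails for \eqref{KS}, whose first equation is undamped. Dafermos \cite{D95,D06} overcame such degeneracy by a nonlocal change of variables, built from a potential of the conserved quantity, that spreads the damping over all the equations. His method covers general systems when the conserved quantity has zero mass \cite{D15}, and variants of the damped $p$-system without that restriction \cite{D95,D14}. Chen and Zeng \cite{CZ} extended it to \eqref{KS} with nonzero mass.

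Our purpose is to give a simpler proof of their result. To state it, put
\[
\delta=\TV v_0+\TV u_0,\qquad
\sigma^2=\int_\R(1+x^2)\big[v_0^2+(u_0-1)^2\big]\,dx,
\]
and let $\theta$ be the following solution of $\theta_t=\theta_{xx}$:
\[
\theta(x,t)=\frac{M}{\sqrt{4\pi(t+1)}}\,e^{-\frac{x^2}{4(t+1)}},\qquad M=\int_\R v_0\,dx.
\]
As in \cite{CZ}, a BV solution is called admissible if it takes values in a fixed small $\rho_0$-neighborhood of $(0,1)$ and its shocks satisfy the Lax entropy condition.

\begin{theorem}\label{main}
There are positive constants $\delta_0,\sigma_0,b,c$ with the following property. If $\delta<\delta_0$ and $\sigma<\sigma_0$, then \eqref{KS}--\eqref{ID} has a unique admissible BV solution on $\R\times[0,\infty)$, and for all $t\ge0$,
\begin{gather}
\TV v(\cdot,t)+\TV u(\cdot,t)\le b\sigma(t+1)^{-1/4}+b\delta e^{-t/4},\label{mainTV}\\
\int_\R\big(|v-\theta|+|u-1|\big)(x,t)\,dx\le c\sigma(t+1)^{-1/4}.\label{mainL1}
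\end{gather}
\end{theorem}

This is Theorem 1.1 of \cite{CZ}, with the explicit value $\nu=1/4$ for the exponential rate. The additional hypothesis made there, that $(v_0,u_0-1)=O(|x|^{-r})$ for some $r>3/2$, is not needed.

The main simplification is in the bound on the total variation. In \cite{D06,CZ} the potential enters the flux as a given function of $(x,t)$ that is only Lipschitz continuous. One must then design a corrected random choice scheme, estimate its wave interactions anew, and identify its limit with a solution already known to exist. We instead make the exponential of the potential an unknown, and we carry the heat kernel along as a further unknown. The enlarged system is autonomous, strictly hyperbolic and conservative, so Glimm's interaction estimates apply to it as they stand. Using the exponential allows the entropy of \eqref{KS} to extend to the enlarged system. We solve that system on a time interval of fixed length, gain a fixed factor in the total variation, and start again.

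Several ingredients are borrowed. Redistributing the damping through a potential is Dafermos' idea. Treating a coefficient as an unknown with stationary waves is a standard device \cite{IT,AGG}. In a related spirit, Dias and Figueira \cite{DF} reduced a damped quasilinear wave equation to \cite{DH} by a change of variables. Lemma \ref{glimm} below is a componentwise form of the local estimate of \cite{DH}. The $L^1$ estimate follows the strategy of \cite{D14,CZ}, shortened by using the exact relative entropy and a single weight. We prove all of these steps. The results we quote are those of Lax and Glimm on homogeneous conservation laws and, for the uniqueness assertion only, the local theorem of Dafermos on which \cite{CZ} also relies.

Section 2 fixes notation. Section 3 proves the $L^1$ decay as an a priori estimate. Section 4 constructs the solution and bounds its total variation.

\section{Basic setup}

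We write $w=u-1$, and $\|\cdot\|_p$ for the norm of $L^p(\R)$. Vectors carry the $1$-norm, and BV functions of $x$ are taken right-continuous. The letter $C$ denotes positive constants independent of the data and of time.

The characteristic speeds of \eqref{KS} are the roots $\lambda_\pm$ of $\lambda^2-v\lambda-u=0$, which are close to $\pm1$ near $(0,1)$. The eigenvectors are $r_\pm=(1,\lambda_\pm)$. Since $\nabla\lambda_\pm\cdot r_\pm=2\lambda_\pm/(2\lambda_\pm-v)\ne0$, both fields are genuinely nonlinear. We use the same strictly convex entropy and entropy flux as \cite{CZ},
\[
\eta=\tfrac12v^2+u\ln u-u+1,\qquad q=uv\ln u.
\]

Fix a small $\rho<\min(\rho_0,\frac14)$. By an \emph{entropy solution} on a compact time interval we mean a weak solution of \eqref{KS} with $|v|+|w|\le\rho$ that has uniformly bounded total variation in $x$, is Lipschitz in $t$ with values in $L^1_{\rm loc}$, and satisfies
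\begin{equation}\label{ent}
\eta_t+q_x\le u(1-u)\ln u
\end{equation}
in the sense of distributions. Entropy solutions on adjacent intervals that agree at the common time form an entropy solution on the union. For weak shocks of genuinely nonlinear fields, the jump inequality for a strictly convex entropy is equivalent to the Lax condition \cite{L71}. Hence entropy solutions are admissible BV solutions.

Uniqueness is a local question. We use the following case of Dafermos' local theorem for strictly hyperbolic balance laws \cite[Lemma 2.1]{D15}, in the form in which it is also quoted in \cite{CZ}.
\begin{itemize}
\item[(U)] There is $\hat\delta>0$ such that, for data \eqref{ID} of total variation less than $\hat\delta$, system \eqref{KS} has at most one admissible BV solution on $\R\times[0,1)$.
\end{itemize}

Finally, let $\omega=1+t+x^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
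\|f\|_1^2\le\pi(1+t)^{-1/2}\int_\R\omega f^2\,dx.
\end{equation}
In particular $|M|\le C\sigma$. By scaling, $|\theta_x|\le C\sigma$ and, for $0\le k\le3$,
\begin{equation}\label{heat}
\int_\R\omega\,(\partial_x^k\theta)^2dx\le C\sigma^2(1+t)^{\frac12-k},\qquad
\|\partial_x^k\theta\|_1\le C\sigma(1+t)^{-k/2}.
\end{equation}
From now on $\sigma\le1$ is so small that $|\theta_x|\le\frac12$.

\section{Weighted energy estimate and $L^1$ decay}

\begin{lemma}\label{L1}
Every entropy solution of \eqref{KS}--\eqref{ID} on $[0,T]$ satisfies \eqref{mainL1} for $0\le t\le T$, with $c$ independent of $T$ and of the data.
\end{lemma}

\begin{proof}
For each bounded interval $I$, the equations give
\[
\|(v,w)(t)\|_{L^1(I)}\le\|(v,w)(0)\|_1+C\int_0^t\big(\TV(v,w)+\|w\|_{L^1(I)}\big)\,ds.
\]
By Gronwall's inequality, $v$ and $w$ are bounded in $L^1\cap L^\infty$ on $[0,T]$. This justifies the integrations over $\R$ below.

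We compare $(v,u)$ with $(\theta,\bar u)$, where $\bar u=1-\theta_x$. Set
\[
p=v-\theta,\qquad z=u-\bar u=w+\theta_x,\qquad H=u\ln(u/\bar u)-z.
\]
Taylor's formula gives $\frac14z^2\le H\le z^2$. The relative entropy and its flux are
\begin{align*}
E&=\tfrac12p^2+H=\eta-\theta v-u\ln\bar u+\tfrac12\theta^2+\bar u-1,\\
J&=pz+vH=q-\theta u-uv\ln\bar u+\theta\bar u.
\end{align*}
From \eqref{KS}, \eqref{ent} and $\theta_t+\bar u_x=0$ we obtain
\begin{equation}\label{rel}
\begin{split}
E_t+J_x&\le u(1-u)\ln(u/\bar u)-\theta_xz-(\bar u_t+v\bar u_x)z/\bar u\\
&=-z^2-wH+(\theta_{xxx}+v\theta_{xx})z/\bar u\\
&\le-\tfrac12z^2+C(\theta_{xx}^2+\theta_{xxx}^2).
\end{split}
\end{equation}
Integrate \eqref{rel} and use \eqref{heat}, which also gives $\|\theta_x\|_2^2\le C\sigma^2(1+t)^{-3/2}$. This yields
\begin{equation}\label{basic}
\sup_{t\le T}\|w\|_2^2+\int_0^T\!\!\int_\R(z^2+w^2)\,dx\,dt\le C\sigma^2.
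\end{equation}

Next multiply \eqref{rel} by $\omega_R=1+t+\min(x^2,R^2)$. Since $|\partial_x\omega_R|\le2\sqrt{\omega_R}$ and $|J|\le|z|(|p|+|z|)$, we have
\[
E\,\partial_t\omega_R+J\,\partial_x\omega_R\le\tfrac12\omega_Rz^2+C(p^2+z^2).
\]
Integrating, using \eqref{heat} and \eqref{basic}, and letting $R\to\infty$, we find
\begin{equation}\label{S}
S:=\sup_{t\le T}\int_\R\omega(p^2+z^2)\,dx\le C\sigma^2+C\int_0^T\!\!\int_\R p^2\,dx\,dt<\infty.
\end{equation}

To bound the last integral, let $\Psi(x,t)=\int_{-\infty}^xp(y,t)\,dy$. Then $\Psi_x=p$ and $\Psi_t=-z$, and $|\Psi|\le C\sqrt S$ by \eqref{CS}. The choice of $M$ gives $\Psi(\pm\infty,0)=0$. Hardy's inequality on each half-line therefore shows that
\[
\|\Psi(\cdot,0)\|_2\le2\|xp(\cdot,0)\|_2\le C\sigma,
\]
and $\Psi$ stays bounded in $L^2$ on $[0,T]$ because $\Psi_t=-z$. The second equation of \eqref{KS} reads $w_t+(p+wv)_x=-z-w^2$. Multiplying it by the Lipschitz function $\Psi$ gives
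\[
\big(\tfrac12\Psi^2-w\Psi\big)_t-\big(\Psi(p+wv)\big)_x+p^2=wz+\Psi w^2-pwv.
\]
We integrate, using \eqref{basic}, $\frac12\Psi^2-w\Psi\ge-\frac12w^2$ and $|pwv|\le\frac12(p^2+w^2)$. The result is
\[
\int_0^T\!\!\int_\R p^2\,dx\,dt\le C\sigma^2(1+\sqrt S).
\]
With \eqref{S}, this gives $S\le C\sigma^2$. By \eqref{CS}, $\|p\|_1+\|z\|_1\le C\sigma(1+t)^{-1/4}$. Since $w=z-\theta_x$, the lemma follows from \eqref{heat}.
\end{proof}

\section{Bounds on the total variation}

\subsection{Redistribution of dissipation in an enlarged system}

Let $m$ be a smooth solution of $m_t+2m_x=0$. It will stand in for $\theta$ over a short time, and its speed is chosen only to differ from the other characteristic speeds. If $(v,u)$ solves \eqref{KS}, then $(v-m)_t+(u-1-2m)_x=0$. Hence there is a positive function $a$ with
\begin{equation}\label{con}
a_x=-\tfrac12a(v-m)
\end{equation}
and $a_t=\frac12a(u-1-2m)$. Substituting these into $(av)_t+(au)_x=a_tv+a_xu$ leads to
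\begin{equation}\label{big}
\begin{cases}
(av)_t+(au)_x=-\frac12av+\frac12am(u-2v),\\
u_t+(uv)_x=u(1-u),\\
a_t=\frac12a(u-1-2m),\\
m_t+2m_x=0.
\end{cases}
\end{equation}

We now drop the constraint \eqref{con} and regard \eqref{big} as a system for four independent unknowns near $(v,u,a,m)=(0,1,1,0)$. Make the following affine change of the conserved quantities:
\[
U_1=av-(u+a-2),\quad U_2=a-1,\quad U_3=av+(u+a-2),\quad U_4=m.
\]
Up to quadratic terms, $au=1+(u+a-2)$ and $uv=av$. Thus \eqref{big} takes the form
\begin{equation}\label{U}
U_t+F(U)_x=G(U),\qquad DF(0)=\operatorname{diag}(-1,0,1,2),\quad G(0)=0,
\end{equation}
with $F$ and $G$ smooth, and
\begin{equation}\label{damp}
\begin{split}
G_1&=-\tfrac12U_1-\tfrac12U_2+\tfrac32U_4+O(|U|^2),\\
G_3&=-\tfrac12U_3+\tfrac12U_2-\tfrac12U_4+O(|U|^2).
\end{split}
\end{equation}
This is the purpose of the construction: to first order, $U_1$ and $U_3$ are both damped, and neither appears in the source of the other.

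Consider the homogeneous system $U_t+F(U)_x=0$. For smooth solutions its first equation can be replaced by $v_t+u_x+(u/a)a_x=0$, so its speeds are $\lambda_-<0<\lambda_+<2$. In the variables $(v,u,a,m)$, fields 1 and 3 have eigenvectors $(1,\lambda_\mp,0,0)$ and are genuinely nonlinear. Across their waves $a$ and $m$ are constant, and $(v,u)$ is a rarefaction or a Lax shock of the homogeneous part of \eqref{KS}. Fields 2 and 4 are linearly degenerate. A 2-wave is stationary, and $au$ and $uv$ do not jump across it. Across a 4-wave only $m$ jumps. Consequently, if we put
\[
\hat\eta=\eta+u\ln a,\qquad \hat q=q+uv\ln a=uv\ln(au),
\]
then every small Riemann solution of the homogeneous system satisfies $\hat\eta_t+\hat q_x\le0$. The corresponding inequality for \eqref{U} is
\begin{equation}\label{bigent}
\hat\eta_t+\hat q_x\le D\hat\eta(U)\,G(U).
\end{equation}

\begin{lemma}\label{reduce}
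Let $U$ be a weak solution of \eqref{U} on $\R\times[t_0,t_1]$ that takes values near $0$, is continuous in $t$ with values in $L^1_{\rm loc}$, and satisfies \eqref{bigent}. Suppose that at $t=t_0$ the function $m$ is smooth and \eqref{con} holds. Then \eqref{con} holds for all $t\in[t_0,t_1]$, and $(v,u)$ satisfies \eqref{KS} and \eqref{ent}.
\end{lemma}

\begin{proof}
The function $m$ is a translate of its initial value, so it is smooth. By \eqref{big}, the distribution $\Delta=2a_x+a(v-m)$ satisfies
\[
\Delta_t=\big[(av)_t+(au)_x\big]-a_x-m(a_t+2a_x)=-\big(\tfrac12+m\big)\Delta.
\]
Hence $\Delta\exp\int_{t_0}^t(\frac12+m)\,ds$ is independent of $t$, and $\Delta=0$.

Both derivatives of $a$ are now bounded, so $a$ is Lipschitz. The first equation of \eqref{big} becomes $(av)_t+(au)_x=a_tv+a_xu$. Testing it with $\psi/a$, where $\psi$ is a test function, gives $v_t+u_x=0$.

Along the ordinary differential equation $\dot U=G(U)$ one has $\dot v=-\frac12u(v-m)$. Therefore
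\[
D\hat\eta\,G=u(1-u)\ln(au)+\tfrac12u(u-1-2m)-\tfrac12uv(v-m).
\]
On the other hand, the product rule gives
\[
(u\ln a)_t+(uv\ln a)_x=u(1-u)\ln a+\tfrac12u(u-1-2m)-\tfrac12uv(v-m).
\]
Subtracting this from \eqref{bigent} yields \eqref{ent}.
\end{proof}

\subsection{Approximate solutions}

Let $B=DG(0)$. Define a matrix $A$ by $A_{ii}=B_{ii}$ and $A_{ij}=|B_{ij}|$ for $i\ne j$.

\begin{lemma}\label{glimm}
Let data $U(\cdot,0)$ be given with $U(-\infty,0)=0$ and $\TV U(\cdot,0)\le\ve$, where $\ve$ is sufficiently small. Then \eqref{U} has a weak solution on $\R\times[0,1]$ that is Lipschitz in $t$ with values in $L^1_{\rm loc}$ and satisfies \eqref{bigent}. Moreover, $\|U(\cdot,t)\|_\infty+\TV U(\cdot,t)\le C\ve$, and
\begin{equation}\label{comp}
\TV U_i(\cdot,t)\le\sum_j(e^{tA})_{ij}\TV U_j(\cdot,0)+C\ve^2,\qquad 1\le i\le4.
\end{equation}
\end{lemma}

We first recall two classical facts about $U_t+F(U)_x=0$ near $U=0$; see \cite{L57,G}, \cite[Chapter 5]{B} and \cite[Chapter 19]{S}.

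\smallskip\noindent\emph{Riemann problems.} Two states $U^L,U^R$ are joined by four waves with signed amplitudes $\gamma=(\gamma_1,\dots,\gamma_4)$. The maps $U^R=P(U^L,\gamma)$ and $\gamma=\Omega(U^L,U^R)$ have Lipschitz second derivatives. Since $DF(0)$ is diagonal, we may normalize them so that $P_\gamma(0,0)=I$.

Given a step function $V$ of small variation with $V(-\infty)=0$, resolve all its jumps into waves. Let $L_i(V)$ be the sum of the strengths $|\gamma_i|$, and let $L=\sum_iL_i$. By the normalization,
\begin{equation}\label{TVL}
\TV V_i=L_i(V)+O(L(V)^2).
\end{equation}
The same formula holds for the variation of the solution with data $V$ until its wave fans meet. Two waves from different jumps \emph{approach} if the left one belongs to a higher family, or if they belong to the same genuinely nonlinear family and at least one is a shock. Let $Q(V)\le L(V)^2$ be the sum of the products of strengths over all approaching pairs.

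\smallskip\noindent\emph{Glimm's estimate.} Let $\tau>0$ and $\ell=3\tau$, and suppose that $V$ jumps only at the points $x_k$ of a grid of spacing $2\ell$. Solve the Riemann problems up to time $\tau$. Given $\zeta\in(-1,1)$, replace the result on each interval $[x_k-\ell,x_k+\ell)$ by its value at $x_k+\zeta\ell$, and call the new step function $\tilde V$. If $L(V)$ is small, there is a number $\mathcal D\ge0$, the total amount of interaction, such that
\[
L_i(\tilde V)\le L_i(V)+C\mathcal D,\qquad Q(\tilde V)\le Q(V)-\tfrac12\mathcal D.
\]
So, for a fixed large $K$, each of the four functionals $\Upsilon_i=L_i+KQ$ satisfies
\begin{equation}\label{mono}
\Upsilon_i(\tilde V)\le\Upsilon_i(V).
\end{equation}

\begin{proof}[Proof of Lemma \ref{glimm}]
We use the splitting scheme of \cite{DH}. Let $V^0$ be obtained by sampling the data, and put
\[
V^{n+1}=\tilde V^n+\tau G(\tilde V^n),
\]
where $\tilde V^n$ is formed from $V^n$ with a number $\zeta_n$. For $n\tau\le t<(n+1)\tau$, let $U^\tau$ be the solution of the homogeneous system that starts from $V^n$.

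Consider a jump of $\tilde V^n$ with left state $W$ and amplitudes $\gamma$. After the source step its amplitudes are
\[
\Gamma(W,\gamma,\tau)=\Omega\big(W+\tau G(W),\,P(W,\gamma)+\tau G(P(W,\gamma))\big).
\]
The difference $\Gamma-\gamma$ vanishes when $\tau=0$ and when $\gamma=0$. Also $\Gamma_\gamma(0,0,\tau)=I+\tau B$. Writing $L=L(\tilde V^n)$ and using $|W|+|\gamma|\le CL$, we get
\[
\Gamma-\gamma=\tau\int_0^1\!\!\int_0^1\Gamma_{\gamma\tau}(W,r\gamma,s\tau)\,\gamma\,dr\,ds
=\tau B\gamma+O\big(\tau(L+\tau)|\gamma|\big).
\]
For small $\tau$, the entries of $I+\tau A$ are the absolute values of those of $I+\tau B$. Summing over the jumps gives
\begin{align*}
L_i(V^{n+1})&\le\sum_j(I+\tau A)_{ij}L_j(\tilde V^n)+C\tau(L+\tau)L,\\
Q(V^{n+1})&\le Q(\tilde V^n)+C\tau L^2.
\end{align*}
The second inequality holds because the contribution to $Q$ of two waves with amplitudes $\alpha,\beta$ is Lipschitz in $\alpha$ with constant $|\beta|$, and vice versa.

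Let $y^n$ be the vector with components $\Upsilon_i(V^n)$, and let $\mathbf 1=(1,1,1,1)$. The last two inequalities, $Q\le L^2$ and \eqref{mono} give, componentwise,
\[
y^{n+1}\le(I+\tau A)y^n+C\tau(|y^n|+\tau)|y^n|\,\mathbf 1.
\]
In particular $|y^{n+1}|\le(1+C\tau)|y^n|$ as long as $|y^n|$ is small. By induction, the scheme is defined for $n\tau\le1$ and $|y^n|\le C\ve$. For $\tau\le\ve$, iteration now gives $y^n\le(I+\tau A)^ny^0+C\ve^2\mathbf 1$. By \eqref{TVL},
\begin{equation}\label{disc}
\TV U^\tau_i(\cdot,t)\le\sum_j\big((I+\tau A)^{\lfloor t/\tau\rfloor}\big)_{ij}\TV U_j(\cdot,0)+C\ve^2.
\end{equation}

The passage to the limit is the usual one \cite{G,DH}; we include it because $\hat\eta$ is not convex. Take $\tau=2^{-k}$, and let the $\zeta_n$ be independent and uniformly distributed. For $0\le\psi\in C_c^1(\R\times(0,1))$, add up the inequalities $\hat\eta_t+\hat q_x\le0$ over the time strips:
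\[
\iint\big[\hat\eta(U^\tau)\psi_t+\hat q(U^\tau)\psi_x\big]dx\,dt
+\sum_n\int\psi(x,n\tau)\big[\hat\eta(V^n)-\hat\eta(\tilde V^{n-1})\big]dx\ge\sum_ne_n,
\]
where
\[
e_n=\int\psi(x,n\tau)\big[\hat\eta(U^\tau(x,n\tau-))-\hat\eta(\tilde V^{n-1})\big]dx.
\]
The variation bound gives $e_n=O(\tau)$. Averaging $\hat\eta(\tilde V^{n-1})$ over $\zeta_{n-1}$ produces the cell averages of $\hat\eta(U^\tau(\cdot,n\tau-))$, so the mean of $e_n$ given the earlier samples is $O(\tau^2)$. Thus $\mathbb E(\sum e_n)^2=O(\tau)$, and $\sum e_n\to0$ almost surely as $k\to\infty$. The same argument applies to the pairs $\pm(U_i,F_i)$ in place of $(\hat\eta,\hat q)$. Fix a sequence $(\zeta_n)$ for which all these errors tend to zero on a countable dense set of $\psi$.

We have $|U^\tau|+\TV U^\tau\le C\ve$ and $\|U^\tau(t)-U^\tau(s)\|_{L^1(-R,R)}\le C(1+R)(|t-s|+\tau)$. By Helly's theorem, a subsequence converges in $L^1_{\rm loc}$ for every $t$ to a function $U$ with the stated continuity and bounds. The sum on the left above tends to $\iint\psi\,D\hat\eta(U)G(U)\,dx\,dt$. This proves \eqref{bigent}, and likewise \eqref{U}. Finally, \eqref{comp} follows from \eqref{disc} by lower semicontinuity of the total variation.
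\end{proof}

\subsection{Main estimate}

We return to \eqref{KS} and set
\[
N(t)=\TV(v-u)(\cdot,t)+\TV(v+u)(\cdot,t),\qquad
Z(t)=\|(v-\theta)(\cdot,t)\|_1+\sigma(1+t)^{-1/2}.
\]
Note that $\TV v+\TV u\le N\le2(\TV v+\TV u)$.

\begin{lemma}\label{step}
There are constants $h,\ve_0\in(0,1]$ with the following property. Let data be given at a time $t_0\ge0$, with $v,w\in L^1$ and $N(t_0)+Z(t_0)\le\ve_0$. Then \eqref{KS} has an entropy solution on $[t_0,t_0+h]$ with these data, and
\begin{align}
N(t)&\le C\big[N(t_0)+Z(t_0)\big],\qquad t_0\le t\le t_0+h,\label{crude}\\
N(t_0+h)&\le e^{-h/4}N(t_0)+C\big[Z(t_0)+Z(t_0+h)\big].\label{contr}
\end{align}
\end{lemma}

\begin{proof}
Put $\ve=N(t_0)+Z(t_0)$, and complete the data by
\[
m(x,t_0)=\theta(x,t_0),\qquad
a(x,t_0)=\exp\Big(-\frac12\int_{-\infty}^x(v-\theta)(y,t_0)\,dy\Big).
\]
At time $t_0$ the constraint \eqref{con} holds, $U(-\infty)=0$, and by \eqref{heat},
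\begin{equation}\label{aux}
\TV U_2(\cdot,t_0)+\TV U_4(\cdot,t_0)\le CZ(t_0),\qquad \TV U(\cdot,t_0)\le C\ve.
\end{equation}
For small $\ve_0$, Lemma \ref{glimm} gives a solution $U$ on $[t_0,t_0+1]$ whose amplitude and variation are at most $C\ve$. By Lemma \ref{reduce}, $(v,u)$ is an entropy solution of \eqref{KS}. It satisfies \eqref{crude}.

On this interval $m(x,t)=\theta(x-2(t-t_0),t_0)$, so \eqref{heat} gives
\[
\|(m-\theta)(\cdot,t)\|_1\le2\|\theta_x(\cdot,t_0)\|_1+\int_{t_0}^t\|\theta_{xx}\|_1\,ds\le C\sigma(1+t)^{-1/2}.
\]
By \eqref{con}, therefore, $\TV a(\cdot,t)\le\|(v-m)(\cdot,t)\|_1\le CZ(t)$. Let $X=\TV U_1+\TV U_3$. Since
\[
U_1=v-w-(a-1)+(a-1)v,\qquad U_3=v+w+(a-1)+(a-1)v,
\]
it follows that
\begin{equation}\label{XN}
|X(t)-N(t)|\le CZ(t)+C\ve^2.
\end{equation}

By \eqref{damp}, $A_{11}=A_{33}=-\frac12$ and $A_{13}=A_{31}=0$. For $0<h\le1$ we have $e^{hA}=I+hA+O(h^2)$. Adding \eqref{comp} for $i=1,3$ and using \eqref{aux}, we find
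\[
X(t_0+h)\le\big(1-\tfrac h2\big)X(t_0)+CZ(t_0)+C(h^2+\ve)\ve.
\]
Together with \eqref{XN}, this gives
\[
N(t_0+h)\le\big[1-\tfrac h2+C_1(h^2+\ve_0)\big]N(t_0)+C\big[Z(t_0)+Z(t_0+h)\big],
\]
where $C_1\ge1$ does not depend on $h$ or $\ve_0$. Choose $h=1/(8C_1)$ and then $\ve_0\le h^2$. The coefficient of $N(t_0)$ is at most $1-h/4\le e^{-h/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that $n\ge0$ successive applications of Lemma \ref{step} have produced an entropy solution of \eqref{KS}--\eqref{ID} on $[0,nh]$. On this interval $v,w\in L^1$ and
\[
Z(t)\le C\sigma(1+t)^{-1/4},
\]
by Lemma \ref{L1}, or by \eqref{CS} if $n=0$. Iterating \eqref{contr} from $N(0)\le2\delta$, we obtain
\begin{equation}\label{iter}
\begin{split}
N(nh)&\le2\delta e^{-nh/4}+C\sigma\sum_{k=1}^ne^{-(n-k)h/4}(1+kh)^{-1/4}\\
&\le2\delta e^{-nh/4}+C\sigma(1+nh)^{-1/4}.
\end{split}
\end{equation}
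The last step uses $1+nh\le(1+kh)(1+(n-k)h)$.

The constants do not depend on $n$. Hence, if $\delta_0$ and $\sigma_0$ are small, then $N(nh)+Z(nh)\le\ve_0$, and Lemma \ref{step} applies once more. By induction we obtain an admissible BV solution on $\R\times[0,\infty)$. Estimate \eqref{mainL1} holds by Lemma \ref{L1}, and \eqref{mainTV} follows from \eqref{iter} and \eqref{crude}.

Finally, decrease $\delta_0$ and $\sigma_0$ so that $b(\delta_0+\sigma_0)<\hat\delta$. Then (U) can be applied successively at the times $0,\frac12,1,\dots$. It shows that any admissible BV solution with the same data coincides with the one just constructed. \qed

\end{document}
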